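\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{fact}{Fact}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Faster Jumbled Indexing for Constant Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a string of length $n$ over an alphabet of constant size $\sigma$ can be preprocessed in $\tO(n^{2-\delta})$ time, for any $\delta\in[0,1]$, so that the number of substrings with prescribed letter counts can be found in $\tO(n^{\delta\sigma/2})$ time. Hence jumbled indexing admits truly subquadratic preprocessing together with query time $O(n^{\epsilon})$, for every $\epsilon>0$. For $\sigma\ge3$, the previous query time was $\tO(n^{2/3+\delta(\sigma+13)/6})$ [Chan and Lewenstein 2015], which is never below $n^{2/3}$. The method extends the modular counting technique for monotone min-plus products [Chi, Duan, Xie and Zhang 2022], and it also gives the following bounds.
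\begin{itemize}
\item 3SUM on three monotone sets in $[0,n]^d$, $d\ge3$, takes $\tO(n^{2-2/(d+1)})$ time. For $d=3$ this improves $O(n^{1.869})$ to $\tO(n^{1.5})$.
\item A batch of $n$ histogram queries takes $\tO(n^{2-2/(\sigma+2)})$ time, instead of $\tO(n^{2-2/(\sigma+13)})$.
\item All these counting bounds hold deterministically, up to a factor $n^{o(1)}$.
\end{itemize}
We also give a matching reduction: for $\sigma\ge3$ and $\delta\le2/(\sigma+1)$, an index with any smaller query exponent would itself be a truly subquadratic algorithm for 3SUM.
\end{abstract}

\section{Introduction}
The \emph{histogram}, or Parikh vector, of a string over the alphabet $\{1,\dots,\sigma\}$ is the vector in $\Z^\sigma$ that records how often each letter appears. An \emph{occurrence} of a nonzero histogram in a string is a substring that has this histogram. For constant $\sigma$, a sliding window finds all occurrences of one histogram in $O(n)$ time, and the answers for all histograms can be tabulated in $\tO(n^2)$ time. A long-studied question is what can be achieved between these extremes.
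\begin{definition}
In \textbf{jumbled indexing}, also called histogram indexing, we preprocess a string of length $n$ so that, given a histogram, we can decide whether it occurs in the string.
\end{definition}

Binary strings have an index of linear size with constant query time~\cite{CFL09}. Building it amounts to monotone min-plus convolution, for which Chan and Lewenstein~\cite{CL15} gave an $O(n^{1.859})$-time algorithm. Chi, Duan, Xie and Zhang~\cite{CDXZ22} lowered this to $\tO(n^{1.5})$, and their algorithm has since been derandomized~\cite{JPSX26}. The binary index relies on the fact that the histograms of each length form an interval, which fails for three or more letters.

Moosa and Rahman~\cite{MR10} asked for an efficient index over larger alphabets. With \emph{space} $\tO(n^{2-\delta})$, Kociumaka, Radoszewski and Rytter~\cite{KRR13} obtained query time $\tO(n^{\delta(2\sigma-1)})$. This was improved to $\tO(n^{\delta(\sigma+1)/2})$ in~\cite{CL15}, and function inversion gives $\tO(n^{3\delta})$~\cite{BGL24} and $\tO(n^{1/2+\delta})$~\cite{DG25}. None of these structures comes with a truly subquadratic construction. With \emph{preprocessing time} $\tO(n^{2-\delta})$, the bound of~\cite{CL15}, proved through the Balog--Szemer\'edi--Gowers theorem, is a query time of $\tO(n^{2/3+\delta(\sigma+13)/6})$. So an index could answer queries in time $n^\epsilon$, or it could be built in truly subquadratic time. To our knowledge it has remained open, for every $\sigma\ge3$, whether one index can do both.

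Behind jumbled indexing lies a problem about sums of vectors.
\begin{definition}
A set $X\subseteq\Z^d$ is \textbf{monotone} if its points can be listed so that every coordinate is non-decreasing. For finite sets $A,B\subseteq\Z^d$ we write
$$r(c)=|\{(a,b)\in A\times B: a+b=c\}|.$$
Given $A,B,C$, the problem \textbf{3SUM$^+$} asks for all $c\in C$ with $r(c)>0$.
\end{definition}
For three monotone sets with coordinates $O(n)$, Chan and Lewenstein solved 3SUM$^+$ in $O(n^{1.869})$ time when $d=3$, and with exponent $2-2/(d+13)-\Theta(1/d^3)$ in general. Their bound is $\tO(n^{2-2/(d+13)})$ when only $A$ and $B$ are monotone, and $\tO(n^{2-1/(d+6)})$ when only $A$ is. A deterministic bound of the form $n^{2-1/O(d)}$ appears in~\cite{CVX23}.

Several papers reduce 3SUM to these problems~\cite{ACLL14,GKLP16,HU17}. In particular, Goldstein, Kopelowitz, Lewenstein and Porat~\cite{GKLP16} showed that the 3SUM hypothesis rules out polynomially improving on both preprocessing time $n^{2-\delta}$ and query time $n^{\delta(\sigma-2)/2}$, for $\delta\le2/(\sigma-1)$. That hypothesis was recently refuted by Alman and Vassilevska Williams~\cite{AV26}, and the best bound for 3SUM that we know of is $O(n^{1.921})$~\cite{SE26}. The latter algorithm handles each target in sublinear time after subquadratic preprocessing, but we know of no way to obtain query time $n^\epsilon$ from these methods.

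\subsection{Our results}
Our main theorem answers the question above for all constant alphabets.
\begin{theorem}\label{thm:index}
Let $\sigma\ge2$ and $\delta\in[0,1]$ be constants. A string of length $n$ over $\sigma$ letters can be preprocessed by a randomized algorithm in $\tO(n^{2-\delta})$ time, so that the number of occurrences of a given histogram, and one occurrence if there is any, can be found in $\tO(n^\kappa)$ time, where
$$\kappa=\min\left\{\frac{\delta\sigma}{2},\ \frac{\sigma-2+\delta}{\sigma-1}\right\}.$$
The answers are always correct, and with high probability the time bound holds for all queries simultaneously. The same bounds hold for computing $r(c)$ when $A,B\subseteq[0,n]^\sigma$ are monotone.
\end{theorem}
For example, with four letters and preprocessing time $\tO(n^{1.9})$, the query time is $\tO(n^{0.2})$, where the bound of~\cite{CL15} gives $\tO(n^{0.95})$. Theorem~\ref{thm:index} also improves their trade-off between space and query time. When the queries are known in advance, nearby queries can share work.
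\begin{theorem}\label{thm:offline}
Let $d\ge2$ be a constant, and let $A,B\subseteq[0,n]^d$ and $C\subseteq[0,2n]^d$ have $O(n)$ points each. There is a Las Vegas algorithm that computes $r(c)$ for all $c\in C$ in expected time
\begin{enumerate}[(i)]
\item $\tO(n^{2-2/(d+1)})$ if $A,B,C$ are monotone and $d\ge3$;
\item $\tO(n^{2-2/(d+2)})$ if $A,B$ are monotone;
\item $\tO(n^{2-1/(d+1)})$ if $A$ is monotone.
\end{enumerate}
\end{theorem}
Part (ii) answers $n$ histogram queries in $\tO(n^{2-2/(\sigma+2)})$ time. Part (i) counts the Abelian squares of a string in $\tO(n^{2-2/(\sigma+1)})$ time for $\sigma\ge3$, which is $\tO(n^{1.5})$ for three letters. All three exponents improve on~\cite{CL15} for every $d\ge3$. They are below $1.921$ for $d\le24$, $d\le23$ and $d\le11$, respectively; in higher dimensions, general 3SUM algorithms may be faster.

The appendices contain two further results. The first removes the randomness.
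\begin{theorem}\label{thm:det}
The counts in Theorems~\ref{thm:index} and~\ref{thm:offline} can be computed deterministically, with all time bounds multiplied by $n^{o(1)}$.
\end{theorem}
The second sharpens the exponent $\delta(\sigma-2)/2$ of~\cite{GKLP16} until it meets our upper bound. Convolution-3SUM is defined in Appendix~\ref{app:red}; a truly subquadratic algorithm for it gives one for 3SUM~\cite{Pat10}.
\begin{theorem}\label{thm:red}
Let $\sigma\ge3$ be a constant and let $1\le K,R\le m$ be integers. Convolution-3SUM on arrays of length $m$ can be solved by building a jumbled index for one string of length $n=O(m(KR)^{1/\sigma})$ over $\sigma$ letters, asking $O(m^2/K)$ non-adaptive queries, and spending $\tO(n+m^2/K+m^2/R)$ further expected time.
\end{theorem}
Under this reduction, a smaller query exponent in Theorem~\ref{thm:index} for any $0<\delta\le2/(\sigma+1)$ becomes a truly subquadratic 3SUM algorithm. So does a smaller exponent for $n$ offline queries. Since such algorithms now exist, this is not a lower bound. It says that our exponents are the best that can be reached without also breaking the quadratic bound for 3SUM.

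\subsection{Technical overview}
Our starting point is the algorithm of Chi, Duan, Xie and Zhang~\cite{CDXZ22}. They reduce exponents modulo a random prime, multiply polynomials, and subtract the terms that are present only because of the reduction. They list those terms in groups, which they refine one bit at a time. We use all of these ideas. Counting modulo a prime and subtracting false positives also underlies the algorithm of Kasliwal, Polak and Sharma for 3SUM in preprocessed universes~\cite{KPS25}, and covering monotone sets by grid cells is from~\cite{CL15}. What we add is to postpone the subtraction until the query arrives, together with a way of listing the false terms that works for vectors.

\head{The basic algorithm.} A histogram query asks for $r(c)$, where $A$ and $B$ are monotone sets in dimension $d=\sigma$. Encode vectors as integers and draw a prime $p\approx n^{2-\delta}$. One FFT counts the pairs $(a,b)$ in each residue class of $a+b$. The class of $c$ contains the $r(c)$ true matches and, in expectation, only $\tO(n^\delta)$ false ones. The task is to find the false matches without ever having enumerated all $n^2$ pairs.

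A monotone set meets only $O(n/L)$ grid cells of side $L$. For $L\approx n^{\delta/2}$, we can therefore afford to sort all pairs $(s,t)$ of cell corners by the residue of $s+t$. Every sum $a+b$ equals $s+t+u$ for one of $O(L^d)$ offsets $u$, so the query tries each offset and looks up the residue of $c-u$. There may be very many pairs with $s+t=c-u$ exactly. But they are adjacent in the sorted table and can be skipped in one step, because the FFT has already counted their contribution. What remains is $\tO(L^d)$ pairs of cells in expectation. Scanning each of them takes $\tO(L)$ time.

\head{Improvement by recursion.} Instead of scanning, we repeatedly halve the cells. At side length $2^l$ there are $O((n/2^l)^2)$ pairs of cells, and each remains a candidate for $\tO(2^{ld}/p)$ false sums in expectation. As $d\ge2$, the product is largest at the top level, so the whole query costs $\tO(L^d)=\tO(n^{\delta d/2})$. If the queries themselves form a monotone set, we group them into cells as well. The product then contains the factor $2^{l(d-3)}$, which is why three dimensions cost no more than two.

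\section{Preliminaries}
\noindent\textbf{Notations.} We write $[a,b]$ for the set of integers from $a$ to $b$, and $\one$ for the all-ones vector. The dimension $d\ge2$ is a constant, and hidden constants may depend on it. We work on a word RAM with $O(\log n)$-bit words. Throughout, $A,B\subseteq[0,n]^d$ and $c\in[0,2n]^d$.

\head{From strings to sums.} Let $v_i$ be the histogram of the prefix of length $i$. With $d=\sigma$, the sets $A=\{v_0,\dots,v_n\}$ and $B=\{n\one-v_0,\dots,n\one-v_n\}$ are monotone. The occurrences of a nonzero histogram $z\in[0,n]^\sigma$ correspond to the pairs $(i,k)$ with $v_k-v_i=z$, so there are exactly $r(z+n\one)$ of them. It therefore suffices to prove Theorem~\ref{thm:index} for monotone sets, where an occurrence is a pair $(a,b)$ with $a+b=c$.

\head{Grid cells.} For $x\in\Z^d$, let $x^{(l)}=2^l\lfloor x/2^l\rfloor$, with the floor taken in each coordinate. This is the corner of the cell of side $2^l$ that contains $x$. Let $X^{(l)}=\{x^{(l)}:x\in X\}$, so that $X^{(0)}=X$. The \emph{parent} of $s\in X^{(l)}$ is $s'=s^{(l+1)}\in X^{(l+1)}$, and $s-s'\in\{0,2^l\}^d$. Each corner has at most $2^d$ children. All levels, with pointers to children, can be built in $\tO(|X|)$ time.
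\begin{fact}\label{fact:cells}
If $X\subseteq[0,2n]^d$ is monotone and $2^l\le n$, then $|X^{(l)}|=O(n/2^l)$.
\end{fact}
Indeed, $X^{(l)}$ is monotone, and its coordinate sum rises by at least $2^l$ from each point to the next.

\head{Hashing.} Let $M=5n$ and $\varphi(x)=\sum_{i=1}^d x_iM^{i-1}$. The map $\varphi$ is linear, and if $0<\|z\|_\infty<M$ then $0<|\varphi(z)|<M^d$. Any two vectors that we compare differ by at most $4n$ in each coordinate, so they are equal exactly when their images are. Given a modulus $p$, we write $x\equiv y$ if $p$ divides $\varphi(x-y)$.
\begin{fact}\label{fact:prime}
Let $n\le P\le n^{O(1)}$ and let $p$ be a uniformly random prime in $[P,2P]$. For every fixed $z$ with $0<\|z\|_\infty<M$, we have $\Pr[z\equiv0]=O((\log n)/P)$.
\end{fact}
This holds because the range contains $\Omega(P/\log P)$ primes, of which $O(1)$ divide $\varphi(z)$.

\head{Polynomial multiplication.} Let $F(c)=|\{(a,b)\in A\times B:a+b\equiv c\}|$. This is the coefficient of $\xi^{\varphi(c)\bmod p}$ in
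$$\Big(\sum_{a\in A}\xi^{\varphi(a)\bmod p}\Big)\Big(\sum_{b\in B}\xi^{\varphi(b)\bmod p}\Big)\bmod(\xi^p-1).$$
By FFT, all values of $F$ are obtained in $\tO(p+|A|+|B|)$ time, as an array of length $p$.

\head{Tables.} A \emph{table} is a list of items, each with a key $y\in\Z^d$, sorted lexicographically by the pair $(\varphi(y)\bmod p,\ \varphi(y))$. For a given $z$, the items with $y\equiv z$ form an interval of the table, and those with $y=z$ form a subinterval. Binary search gives the following.
\begin{fact}\label{fact:table}
Given $z$, we can list the items with $y\equiv z$ and $y\ne z$ in $O(\log n)$ time plus $O(1)$ time per listed item. The same holds for the items with $y=z$.
\end{fact}

\section{Jumbled indexing}\label{sec:index}
\subsection{Basic Algorithm}
In this section $A$ and $B$ are monotone and $P=\lceil n^{2-\delta}\rceil$. We use a cell size $L=2^h\le n$, which for now is the largest power of two that is at most $n^{\delta/2}$. For $0\le l\le h$, let
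$$U^{(l)}=[0,\,2(2^l-1)]^d$$
be the set of offsets at level $l$. For a query $c$, define the set of \emph{false triples}
$$T^{(l)}=\big\{(s,t,x)\in A^{(l)}\times B^{(l)}\times\Z^d:\ x-s-t\in U^{(l)},\ x\equiv c,\ x\ne c\big\}.$$
Thus $x$ is a point that is confused with $c$ and might be a sum of points in the cells $s$ and $t$. There are three phases. The first two form the preprocessing and the third answers a query.

\head{Counting modulo a prime.} Draw a uniformly random prime $p\in[P,2P]$ and compute the array $F$.

\head{Sorting coarse sums.} Build a table of all pairs $(s,t)\in A^{(h)}\times B^{(h)}$, with key $s+t$.

\head{Removing false matches.} For every $u\in U^{(h)}$, list the pairs $(s,t)$ with $s+t\equiv c-u$ and $s+t\ne c-u$, and form the triple $(s,t,s+t+u)$ from each. For each resulting triple $(s,t,x)$, go through the points $a\in A$ with $a^{(h)}=s$, and count those for which $b=x-a$ lies in $B$ and satisfies $b^{(h)}=t$. Return $F(c)$ minus the total count.

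\subsubsection{Proof of correctness}
The lemmas here hold for every modulus $p$, prime or not.
\begin{lemma}\label{lem:subtract}
$r(c)=F(c)-|T^{(0)}|$.
\end{lemma}
\begin{proof}
Since $U^{(0)}=\{0\}$, the set $T^{(0)}$ consists of the triples $(a,b,a+b)$ with $a+b\equiv c$ and $a+b\ne c$. These correspond to the pairs counted by $F(c)$ but not by $r(c)$.
\end{proof}

\begin{lemma}\label{lem:parent}
Let $l<h$ and $(s,t,x)\in T^{(l)}$. If $s',t'$ are the parents of $s,t$, then $(s',t',x)\in T^{(l+1)}$.
\end{lemma}
\begin{proof}
We have $x-s'-t'=(x-s-t)+(s-s')+(t-t')$. Each coordinate of this vector lies between $0$ and $2(2^l-1)+2\cdot2^l=2(2^{l+1}-1)$. The conditions $x\equiv c$ and $x\ne c$ are unchanged.
\end{proof}

With $x=s+t+u$, the conditions $x\equiv c$ and $x\ne c$ are the conditions used in the lookup. So the third phase forms exactly the triples of $T^{(h)}$, each once. Every pair that it counts gives an element $(a,b,x)$ of $T^{(0)}$. Conversely, if $(a,b,x)\in T^{(0)}$, then $(a^{(h)},b^{(h)},x)\in T^{(h)}$ by Lemma~\ref{lem:parent}, and $(a,b)$ is counted for this triple and for no other. By Lemma~\ref{lem:subtract} the output is $r(c)$.

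\subsubsection{Running time analysis}
By Fact~\ref{fact:cells}, preprocessing takes $\tO(P+(n/L)^2)=\tO(n^{2-\delta})$ time. By Fact~\ref{fact:table}, a query finds $T^{(h)}$ in $\tO(L^d+|T^{(h)}|)$ time.
\begin{lemma}\label{lem:size}
For every fixed $c$ and every $0\le l\le h$, we have $\mathbb{E}\,|T^{(l)}|=\tO(n^2\,2^{l(d-2)}/P)$.
\end{lemma}
\begin{proof}
There are $O((n/2^l)^2\cdot2^{ld})$ choices of $(s,t,u)\in A^{(l)}\times B^{(l)}\times U^{(l)}$, and they do not depend on $p$. A choice gives a false triple exactly when $z=s+t+u-c$ is nonzero and $z\equiv0$. As $\|z\|_\infty\le4n$, Fact~\ref{fact:prime} bounds the probability of this by $\tO(1/P)$.
\end{proof}
Since $n^2/P=O(L^2)$, the expected size of $T^{(h)}$ is $\tO(L^d)$. A cell contains $O(L)$ points of the monotone set $A$. The expected query time is therefore $\tO(L^{d+1})=\tO(n^{\delta(d+1)/2})$.

\subsection{Recursive Algorithm}\label{sec:rec}
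We now prove Theorem~\ref{thm:index}. The array $F$ is as before, and we make four changes.

\head{Choice of table.} If $\delta\le2/(d+1)$, we keep $L$ and the table of the basic algorithm. Otherwise, let $L=2^h$ be the largest power of two that is at most $n^{(1-\delta)/(d-1)}$, and build instead a table of all pairs $(t,u)\in B^{(h)}\times U^{(h)}$, with key $t+u$. In this case a query goes through all $s\in A^{(h)}$, lists the pairs with $t+u\equiv c-s$ and $t+u\ne c-s$, and forms the triples $(s,t,s+t+u)$. In both cases we obtain $T^{(h)}$.

\head{Refining the triples.} For $l=h-1,\dots,0$, compute $T^{(l)}$ as follows. For every $(s',t',x)\in T^{(l+1)}$, every child $s\in A^{(l)}$ of $s'$ and every child $t\in B^{(l)}$ of $t'$, keep $(s,t,x)$ if $x-s-t\in U^{(l)}$. Return $F(c)-|T^{(0)}|$.

\head{Reporting an occurrence.} We use the standard method of isolation by subsampling. Number the points of $A$. For each $0\le i\le\log_2|A|+2$, draw $\Theta(\log n)$ subsets $A'\subseteq A$, keeping each point independently with probability $2^{-i}$. For each subset store two more arrays. The first is $F$ with $A'$ in place of $A$. The second is the same, except that the monomial of each $a$ is multiplied by the number of $a$. A query subtracts from these arrays the contributions of the triples $(a,b,x)\in T^{(0)}$ with $a\in A'$. This leaves the number of points $a\in A'$ with $c-a\in B$, and the sum of their numbers. If there is exactly one such point, the sum identifies it. If $r(c)>0$ and no subset succeeds, we scan all of $A$.

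\head{Repetition.} Build $\Theta(\log n)$ independent copies of the structure. A query runs on all copies in turn, one step at a time, until one of them finishes.

\subsubsection{Proof of correctness}
Every triple kept at level $l$ belongs to $T^{(l)}$ by definition. By Lemma~\ref{lem:parent} and induction, every triple of $T^{(l)}$ is generated, and it is generated once because parents are unique. Lemma~\ref{lem:subtract} now shows that the count is correct. The same argument applies to the arrays for $A'$, whose false matches are exactly the false matches with $a\in A'$. So the answer is correct for every outcome of the random choices.

\subsubsection{Running time analysis}
Each triple has at most $4^d$ candidate children. By Lemma~\ref{lem:size} and $d\ge2$, the expected cost of the refinement and of the subtractions is
$$\tO\Big(\sum_{l=0}^h\mathbb{E}\,|T^{(l)}|\Big)=\tO(n^2L^{d-2}/P).$$
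\begin{itemize}
\item If $\delta\le2/(d+1)$, the table has $O(n^2/L^2)=O(P)$ items, a query makes $O(L^d)$ lookups, and $n^2L^{d-2}/P=O(L^d)$. The query exponent is $\delta d/2$.
\item If $\delta>2/(d+1)$, then $P=\Theta(nL^{d-1})$. The table has $O((n/L)L^d)=O(P)$ items, a query makes $O(n/L)$ lookups, and $n^2L^{d-2}/P=O(n/L)$. The query exponent is $1-(1-\delta)/(d-1)=(d-2+\delta)/(d-1)$.
\end{itemize}
The inequality $\delta d/2\le(d-2+\delta)/(d-1)$ is equivalent to $\delta(d+1)(d-2)\le2(d-2)$, so in each case the exponent equals $\kappa$. Preprocessing takes $\tO(P)$ time.

If $r(c)\ge1$, choose $i$ with $2^{i-2}<r(c)\le2^{i-1}$. A subset drawn at this rate isolates one occurrence with probability $r(c)2^{-i}(1-2^{-i})^{r(c)-1}\ge1/8$. So the final scan of $A$ has probability at most $1/n$, and one copy answers any fixed query in expected time $\tO(n^\kappa)$. By Markov's inequality, it takes at most twice its expected time with probability at least $1/2$. A union bound over the $(2n+1)^d$ queries shows that, with high probability, every query is answered in $\tO(n^\kappa)$ time by some copy. This proves Theorem~\ref{thm:index}.

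\section{Monotone 3SUM}\label{sec:offline}
\subsection{Recursive Algorithm}
We derive Theorem~\ref{thm:offline} from a bound for arbitrary sets, stated in terms of the numbers of cells that they meet.
\begin{lemma}\label{lem:batch}
Let $A,B\subseteq[0,n]^d$ and $C\subseteq[0,2n]^d$ have $O(n)$ points each, let $n\le P\le n^2$, and let $L=2^h\le n$. All values $r(c)$, $c\in C$, can be computed in expected time
$$\tO\Big(P+|A^{(h)}||B^{(h)}|+L^d\,|C^{(h)}|+\frac1P\sum_{l=0}^h2^{ld}\,|A^{(l)}||B^{(l)}||C^{(l)}|\Big).$$
\end{lemma}
Let $V^{(l)}=[-(2^l-1),\,2(2^l-1)]^d$. In place of the false triples we maintain
$$S^{(l)}=\big\{(s,t,w,z)\in A^{(l)}\times B^{(l)}\times C^{(l)}\times\Z^d:\ w+z-s-t\in V^{(l)},\ z\equiv0,\ z\ne0\big\}.$$

\head{Counting and sorting.} Draw a uniformly random prime $p\in[P,2P]$, compute $F$, and build the table of all $(s,t)\in A^{(h)}\times B^{(h)}$ with key $s+t$.

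\head{Computing the sets $S^{(l)}$.} For each $w\in C^{(h)}$ and $v\in V^{(h)}$, list the pairs with $s+t\equiv w-v$ and $s+t\ne w-v$, and form the tuples $(s,t,w,s+t+v-w)$. Then, for $l=h-1,\dots,0$ and each $(s',t',w',z)\in S^{(l+1)}$, try all children $s,t,w$ of $s',t',w'$, and keep $(s,t,w,z)$ if $w+z-s-t\in V^{(l)}$.

\head{Removing false matches.} For each $c\in C$, return $F(c)$ minus the number of tuples in $S^{(0)}$ whose third entry is $c$.

\subsubsection{Proof of correctness}
Substituting $v=w+z-s-t$ shows that the lookups produce exactly $S^{(h)}$. Suppose $(s,t,w,z)\in S^{(l)}$ with $l<h$, and let $s',t',w'$ be the parents. Then
$$w'+z-s'-t'=(w+z-s-t)-(w-w')+(s-s')+(t-t').$$
Each coordinate is at least $-(2^l-1)-2^l=-(2^{l+1}-1)$ and at most $2(2^l-1)+2\cdot2^l=2(2^{l+1}-1)$. Hence $(s',t',w',z)\in S^{(l+1)}$, and by induction the algorithm generates each tuple of each $S^{(l)}$ exactly once. Finally, $V^{(0)}=\{0\}$, so $S^{(0)}$ consists of the tuples $(a,b,c,a+b-c)$ with $a+b\equiv c$ and $a+b\ne c$. The output is therefore $r(c)$.

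\subsubsection{Running time analysis}
The first three terms of Lemma~\ref{lem:batch} pay for the FFT, the table and the lookups. The remaining work is $\tO(\sum_l|S^{(l)}|)$. A choice of $(s,t,w,v)\in A^{(l)}\times B^{(l)}\times C^{(l)}\times V^{(l)}$ contributes to $S^{(l)}$ only if $z=s+t+v-w$ is nonzero and $z\equiv0$. Since $\|z\|_\infty\le4n$ and $|V^{(l)}|=O(2^{ld})$, Fact~\ref{fact:prime} gives the last term. This proves the lemma.

For Theorem~\ref{thm:offline}, we bound $|X^{(l)}|$ by $O(n/2^l)$ when $X$ is monotone and by $O(n)$ otherwise.
\begin{enumerate}[(i)]
\item Take $L=\Theta(n^{1/(d+1)})$ and $P=\Theta(n^2/L^2)$. Level $l$ contributes $O(n^32^{l(d-3)}/P)$, which is $O(nL^{d-1})$ because $d\ge3$. The total is $\tO(n^2/L^2+nL^{d-1})=\tO(n^{2-2/(d+1)})$.
\item Take $L=\Theta(n^{1/(d+2)})$ and $P=\Theta(n^2/L^2)$. Level $l$ contributes $O(n^32^{l(d-2)}/P)=O(nL^d)$. The total is $\tO(n^2/L^2+nL^d)=\tO(n^{2-2/(d+2)})$.
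\item Take $L=\Theta(n^{1/(d+1)})$ and $P=\Theta(n^2/L)$. Level $l$ contributes $O(n^32^{l(d-1)}/P)=O(nL^d)$. The total is $\tO(n^2/L+nL^d)=\tO(n^{2-1/(d+1)})$.
\end{enumerate}

An \emph{Abelian square} is a nonempty substring whose two halves have the same histogram. It corresponds to indices $i<j<k$ with $v_i+v_k=2v_j$. Apply (i) to $A=B=\{v_0,\dots,v_n\}$ and $C=\{2v_0,\dots,2v_n\}$. Since $v_i+v_k=2v_j$ forces $i+k=2j$, the number of Abelian squares centered at $j$ is $(r(2v_j)-1)/2$.

\appendix
\section{When randomness is not available}
We prove Theorem~\ref{thm:det}. As in~\cite{FKP24,KPS25,JPSX26}, we build the modulus as a product of small primes, choosing each by counting collisions with an FFT. An index has too many possible queries to treat them one by one. We therefore first find the few queries that need a modulus at all, by a variant of the deterministic search for popular sums in~\cite{FJX25}.

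For multisets of integers $X_1,\dots,X_k$, let $X_1*\dots*X_k$ be the function that maps $y$ to the number of ways to write $y=x_1+\dots+x_k$ with $x_i\in X_i$. Call $\nu:\Z\to\Z_{\ge0}$ \emph{succinct of size $N$} if it is given as a sum of $O(\log n)$ such functions with $k\le4$, where every multiset has at most $N\le n^{O(1)}$ elements of absolute value $n^{O(1)}$. Put
$$W=\sum_x\nu(x),\qquad \nu_m(y)=\sum_{x:\ m\mid x-y}\nu(x),\qquad \err_m(y)=\nu_m(y)-\nu(y).$$
All values of $\nu_m$ can be computed by FFT in $\tO(m+N)$ time. Below, $W>0$ and $n\le P\le n^2$.

\begin{lemma}\label{lem:moduli}
Let $\nu$ be succinct of size $N$, and let $Y$ be a set of integers of absolute value $n^{O(1)}$. In deterministic time $(P+N+|Y|)\,n^{o(1)}$ we can assign to each $y\in Y$ a modulus $m(y)\le Pn^{o(1)}$ with $\err_{m(y)}(y)\le W/P$, using only $n^{o(1)}$ distinct moduli.
\end{lemma}
\begin{proof}
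Let $R=2^{\lceil\sqrt{\log n}\,\rceil}$ and let $\Pi$ be the set of primes in $[R,2R]$. Let $g=O(\log n)$ bound the number of prime divisors of $x-y$, over all $y\in Y$ and all $x\ne y$ in the support of $\nu$. Put $\beta=|\Pi|/(2g)=R/(\log n)^{O(1)}$ and $D=\lceil\log P/\log\beta\rceil=O(\sqrt{\log n})$. We start with $m(y)=1$ for all $y$, so that all errors are at most $W$, and run $D$ rounds.

In a round, we treat each class of points with the same current modulus $m$ separately. Compute $\nu_{mq}$ for all $q\in\Pi$. If $mq$ divides $x-y$, then so do $m$ and $q$, and therefore
$$\sum_{q\in\Pi}\err_{mq}(y)\le g\cdot\err_m(y).$$
So more than half of the primes satisfy $\err_{mq}(y)\le\err_m(y)/\beta$. Call $q$ \emph{good} for $y$ if it is among the $\lceil|\Pi|/2\rceil$ primes with the smallest $\nu_{mq}(y)$, breaking ties arbitrarily. As $\nu_{mq}(y)$ and $\err_{mq}(y)$ differ by a quantity independent of $q$, every good prime satisfies the inequality. By averaging, some prime $q$ is good for at least half of the points in the class. Give those points the modulus $mq$ and repeat on the others. The class splits into $O(\log n)$ classes.

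After $D$ rounds, every error is at most $W/\beta^D\le W/P$, and there are $(\log n)^{O(D)}=n^{o(1)}$ classes. Every modulus is at most $(2R)^D=\beta^D(2R/\beta)^D\le\beta P(\log n)^{O(D)}=Pn^{o(1)}$. In total we perform $n^{o(1)}$ FFTs and $n^{o(1)}$ further operations per point.
\end{proof}

\begin{lemma}\label{lem:heavy}
Let $\nu$ be succinct of size $N$, where each summand involves three multisets of nonnegative integers. In deterministic time $(P+N)\,n^{o(1)}$ we can find a set $H$ of at most $P$ integers that contains every $y$ with $\nu(y)>6W/P$.
\end{lemma}
\begin{proof}
For $k=0,1,\dots$ we compute a set $H_k\subseteq[0,2^k-1]$ of size at most $P$ that contains every $y$ in this range with $\nu_{2^k}(y)>6W/P$. Start with $H_0=\{0\}$. Since $\nu_{2^k}(y)\le\nu_{2^{k-1}}(y\bmod2^{k-1})$, the only candidates for $H_k$ are $y$ and $y+2^{k-1}$ with $y\in H_{k-1}$.

Let $\mu$ be obtained from $\nu$ by reducing all elements of all multisets modulo $2^k$. It is succinct, has the same total $W$, and satisfies
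$$\nu_{2^k}(y)=\mu(y)+\mu(y+2^k)+\mu(y+2\cdot2^k)\qquad(0\le y<2^k).$$
Apply Lemma~\ref{lem:moduli} to $\mu$ and the at most $6P$ points that occur in these sums for the candidates. Replacing each term $\mu(y')$ by $\mu_{m(y')}(y')$ gives an estimate between $\nu_{2^k}(y)$ and $\nu_{2^k}(y)+3W/P$. Keep the candidates whose estimate exceeds $6W/P$. No required residue is lost. Every kept residue has $\nu_{2^k}(y)>3W/P$, so at most $P/3$ are kept. After $O(\log n)$ steps, $2^k$ exceeds every point in the support of $\nu$, and we return $H=H_k$.
\end{proof}

\head{The index.} Choose $P$, $L$ and the type of table as in Section~\ref{sec:rec}, and let
$$\nu=\sum_{l=0}^h\varphi(A^{(l)})*\varphi(B^{(l)})*\varphi(U^{(l)}).$$
This function is succinct of size $O(n+L^d)=O(P)$, and $W/P=\tO(n^2L^{d-2}/P)=\tO(n^\kappa)$. Compute $H$ by Lemma~\ref{lem:heavy}, and apply Lemma~\ref{lem:moduli} with $Y=H$. Build the array $F$ and the table for each of the resulting moduli, and also for the modulus $1$. This takes $Pn^{o(1)}$ time. A query $c$ falls into one of two cases.
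\begin{itemize}
\item If $\varphi(c)\in H$, compute the sets $T^{(l)}$ with the modulus $m=m(\varphi(c))$ and return $F(c)-|T^{(0)}|$. By definition, $\sum_l|T^{(l)}|=\err_m(\varphi(c))\le W/P$.
\item Otherwise, work with the true triples $\hat T^{(l)}=\{(s,t,c):s\in A^{(l)},\ t\in B^{(l)},\ c-s-t\in U^{(l)}\}$. The set $\hat T^{(h)}$ is found by the same lookups, now asking for equal keys (Fact~\ref{fact:table}). The proof of Lemma~\ref{lem:parent} applies unchanged, so the refinement yields all $\hat T^{(l)}$. Return $r(c)=|\hat T^{(0)}|$. Here $\sum_l|\hat T^{(l)}|=\nu(\varphi(c))\le6W/P$.
\end{itemize}
In both cases the query takes $\tO(n^\kappa)$ time in the worst case.

\head{The offline problem.} With the parameters of Section~\ref{sec:offline}, apply Lemma~\ref{lem:moduli} to $Y=\{0\}$ and
$$\nu=\sum_{l=0}^h\varphi(A^{(l)})*\varphi(B^{(l)})*\varphi(V^{(l)})*\varphi(-C^{(l)}).$$
This function is succinct of size $O(n)$, since $L^d=O(n)$ in all three cases. We obtain one modulus $m\le Pn^{o(1)}$ for which $\sum_l|S^{(l)}|=\err_m(0)\le W/P$. Up to a constant, $W/P$ is the last term in Lemma~\ref{lem:batch}. Using $m$ in place of $p$ completes the proof of Theorem~\ref{thm:det}.

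\section{A matching reduction from 3SUM}\label{app:red}
We use the following form of \emph{Convolution-3SUM}: given integers $X_i,Y_j$ for $0\le i,j<m$ and $Z_k$ for $|k|<m$, all of absolute value $m^{O(1)}$, decide whether $Y_j-X_i=Z_{j-i}$ for some $i,j$. Reversing and negating $X$ gives the usual form. Like the earlier reductions~\cite{ACLL14,GKLP16}, ours encodes hashed numbers by letter counts. The gain comes from the next lemma, which lets all $\sigma$ counts carry information.

\begin{lemma}\label{lem:string}
Let $\sigma\ge3$, and let $x_0,\dots,x_{m-1}$ and $y_0,\dots,y_{m-1}$ be sequences in $[0,N]^\sigma$ that are strictly increasing in every coordinate. Put $\Gamma=2N+1$. In $O(N)$ time we can build a string over $\sigma$ letters with the following property. For every $c\in[-N,N]^\sigma$, the histogram $3(c+2\Gamma\one)$ occurs if and only if $c=y_j-x_i$ for some $i,j$.
\end{lemma}
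\begin{proof}
Call the letters $a_1,\dots,a_\sigma$. For a vector $\Delta$ with positive integer entries, define the words
$$\alpha=a_1a_2\cdots a_\sigma,\qquad \beta=a_\sigma^2\cdots a_2^2a_1^2,\qquad \gamma(\Delta)=a_1^{3(\Delta_1-1)}\cdots a_\sigma^{3(\Delta_\sigma-1)},$$
and let $f(\Delta)=\alpha\,\gamma(\Delta)\,\beta$ and $g(\Delta)=\beta\,\gamma(\Delta)\,\alpha$. Both words have histogram $3\Delta$. Consider the histograms modulo $3$ of their nonempty proper prefixes.
\begin{itemize}
\item For $f(\Delta)$, such a vector either has the form $(1,\dots,1,e,0,\dots,0)$ with $e\in\{1,2\}$, or has at least $\sigma-1$ entries equal to $1$. In both cases it is nonzero and has at most one entry $2$.
\item For $g(\Delta)$, such a vector either has the form $(0,\dots,0,e,2,\dots,2)$ with $e\in\{1,2\}$, or has at least $\sigma-1$ entries equal to $2$. In both cases it is nonzero and has at most one entry $1$.
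\end{itemize}
(The runs in these forms may be empty.) A vector of both kinds would have at most one entry $1$ and at most one entry $2$. As $\sigma\ge3$, it would then have both displayed forms. The first form makes its first entry nonzero. The second form then gives it $\sigma-1\ge2$ entries equal to $2$, a contradiction.

Our string is $S_1S_2$, where
$$S_1=f(x_1-x_0)\cdots f(x_{m-1}-x_{m-2})\,f(\Gamma\one-x_{m-1}),$$
$$S_2=g(y_0+\Gamma\one)\,g(y_1-y_0)\cdots g(y_{m-1}-y_{m-2}).$$
The prefixes of $S_1S_2$ that end just before an $f$-word have histograms $3(x_i-x_0)$. Those that end just after a $g$-word have histograms $3(y_j+2\Gamma\one-x_0)$. This proves the ``if'' direction.

Conversely, an occurrence of $3(c+2\Gamma\one)$ has length at least $3\sigma(2\Gamma-N)>3\sigma(\Gamma+N)\ge\max\{|S_1|,|S_2|\}$. So it begins in $S_1$ and ends in $S_2$. The two prefixes that delimit it have equal histograms modulo $3$. By the discussion above, both are zero modulo $3$ and end at word boundaries. Hence $c=y_j-x_i$ for some $i,j$.
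\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Draw a uniformly random prime $q\in[KR,2KR]$ and let $L=\lceil(2KR)^{1/\sigma}\rceil$. For an integer $v$, let $D(v)\in[0,L-1]^\sigma$ be the vector of base-$L$ digits of $v\bmod q$. Write $i=sK+i'$ and $j=tK+j'$ with $0\le i',j'<K$. With $G=4LK$ and $e_1$ the first unit vector, define
$$x_i=sG\one+2Li'\one+D(X_i),\qquad y_j=tG(\one+e_1)+2Lj'\one+D(Y_j).$$
Both sequences increase strictly in every coordinate, and their entries are $O(Lm)$. Moreover $y_j-x_i=c(s,t,\,j'-i',\,D(Y_j)-D(X_i))$, where
$$c(s,t,k,w)=G\big((t-s)\one+te_1\big)+2Lk\one+w.$$
For $|k|<K$ and $\|w\|_\infty<L$, this vector determines $(s,t,k,w)$. Indeed $\|2Lk\one+w\|_\infty<G/2$, so rounding to multiples of $G$ recovers $s$ and $t$, and rounding the remainder to multiples of $2L$ recovers $k$. Index the string of Lemma~\ref{lem:string}, with $N=O(Lm)$ large enough to cover all these vectors for $0\le s,t<m/K$.

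Consider each of the $O(m^2/K)$ triples $(s,t,k)$ with $0\le s,t<m/K$, $|k|<K$ and $|(t-s)K+k|<m$. Let $z=Z_{(t-s)K+k}\bmod q$. Use the index to test whether $c(s,t,k,w)$ is a difference $y_j-x_i$, for every $w$ with
$$\|w\|_\infty<L\qquad\text{and}\qquad\sum_{\iota=1}^\sigma w_\iota L^{\iota-1}\in\{z,\ z-q\}.$$
There are at most $2^{\sigma+1}$ such $w$, because the sum and the earlier entries determine each entry modulo $L$. One of these tests succeeds exactly when some pair $(i,j)$ in groups $s,t$ with $j'-i'=k$ satisfies $q\mid Y_j-X_i-Z_{j-i}$. In that case, check the at most $K$ pairs of the triple directly, and stop if one of them is a solution.

The procedure finds a solution whenever one exists. Each unsuccessful check can be charged to a different pair $(i,j)$ for which $Y_j-X_i-Z_{j-i}$ is a nonzero multiple of $q$. A nonzero integer of absolute value $m^{O(1)}$ has $O(\log m)$ prime divisors, so the expected number of such pairs is $\tO(m^2/(KR))$. The checks therefore take expected time $\tO(K+m^2/R)=\tO(m^2/R)$.
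\end{proof}

\head{Consequences.} Suppose an index has preprocessing time $O(n^{2-\delta})$ and query time $O(n^{\kappa'})$, where $0<\delta\le2/(\sigma+1)$ and $0\le\kappa'<\delta\sigma/2$. Choose $\lambda$ with $\kappa'/\sigma<\lambda<\delta/2$, and put
$$n_0=m^{1/(1-\lambda)},\qquad K=\lfloor n_0^{(\lambda\sigma+\kappa')/2}\rfloor,\qquad R=\lfloor n_0^{(\lambda\sigma-\kappa')/2}\rfloor.$$
Since $\lambda<1/(\sigma+1)$, we have $K,R\le n_0^{\lambda\sigma}\le m$. The string has length $O(n_0)$. Preprocessing costs $O(m^2n_0^{2\lambda-\delta})$, and the queries and checks cost $\tO(m^2/R)$. The total is $m^{2-\Omega(1)}$.

For the offline problem, take $K=\Theta(m^{\sigma/(\sigma+1)})$ and $R=\Theta(m^\eta)$. Both the length of the string and the number of queries are $O(m^{(\sigma+2)/(\sigma+1)+\eta/\sigma})$. An algorithm for $n$ queries with running time $O(n^{2-2/(\sigma+2)-\epsilon})$ then gives total time $m^{2-\Omega(1)}$, once $\eta>0$ is small enough in terms of $\epsilon$.

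\end{document}
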